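\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym,enumerate,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent{\bf Proof\,}}{\hfill$\Box$\medskip}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}

\title{Dudeney's round table problem and perfect sets of Hamilton decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dudeney's round table problem asks for $\binom{n-1}{2}$ seatings of $n$ people at a round table in which everybody sits between each pair of the others exactly once. Equivalently, it asks for a set of Hamilton cycles of $K_n$ covering every path with two edges exactly once. The problem was solved for even $n$ in 1993, while for odd $n$ only sparse families of solutions were known. We solve it for all sufficiently large odd $n$. Moreover, we show that the cycles can be chosen so that they split into $n-2$ Hamilton decompositions of $K_n$. Such perfect sets of Hamilton decompositions were asked for by Kotzig in 1979. The proof fixes a skeleton for every cycle in advance, and chooses the skeletons so that filling all their gaps becomes a problem to which Keevash's theorem on designs applies.
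\end{abstract}

\section{Introduction}

Decompositions into Hamilton cycles are among the oldest topics in graph theory. A classical construction of Walecki shows that for odd $n$ the complete graph $K_n$ has a \emph{Hamilton decomposition}, that is, a set of Hamilton cycles covering every edge exactly once. Much less is known when edges are replaced by pairs of adjacent edges. A \emph{$2$-path} is a sequence $xvz$ of three distinct elements, identified with its reverse $zvx$, and $v$ is its \emph{centre}. Two questions arise:
\begin{enumerate}[$(1)$]
\item Does $K_n$ have a set of Hamilton cycles covering every $2$-path exactly once?
\item For odd $n$, does $K_n$ have a set of Hamilton \emph{decompositions} whose cycles cover every $2$-path exactly once?
\end{enumerate}
There are $n\binom{n-1}{2}$ $2$-paths in $K_n$, so (1) requires $\binom{n-1}{2}$ cycles and (2) requires $n-2$ decompositions.

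Question (1) is the round table problem, posed by Dudeney more than a century ago \cite[Problem 273]{Du}, and a solution is called a \emph{Dudeney set}. Such sets are conjectured to exist for all $n\ge 3$. Nakamura, Kiyasu-Zen'iti and Ikeno \cite{NKI} constructed them when $n-1$ is a prime power, and Kobayashi, Kiyasu-Zen'iti and Nakamura \cite{KKN} did so for every even $n$. For odd $n$ the first result covers only the numbers $2^e+1$. Heinrich, Kobayashi and Nakamura \cite{HKN} treated $n=p+2$, where $p$ is a prime with primitive root $2$, and further classes of primes were added later, see \cite{KAN}. For general odd $n$, the closest result we know is due to Kobayashi, Mutoh, Kiyasu-Zen'iti and Nakamura \cite{KMKN}, who covered every $2$-path exactly twice.

A solution to Question (2) is called a \emph{perfect set of Hamilton decompositions}. In 1979 Kotzig \cite{Ko} asked for the smallest $n>3$ admitting one. There is none for $n=5$, and we are not aware of any $n>3$ for which one was known. Verrall \cite{V} constructed smaller families of Hamilton decompositions with no repeated $2$-path, and Heinrich and Verrall \cite{HV} solved the analogous problem for Euler tours.

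We answer both questions for all large $n$. Our first result concerns the round table problem.

\begin{theorem}\label{main1}
For every sufficiently large integer $n$, the graph $K_n$ has a Dudeney set.
\end{theorem}

The new case is that of odd $n$, and there we obtain the following stronger statement.

\begin{theorem}\label{main2}
For every sufficiently large odd integer $n$, there are $n-2$ Hamilton decompositions of $K_n$ such that every $2$-path of $K_n$ lies in exactly one of their cycles.
\end{theorem}

It has a counterpart for complete graphs of even order.

\begin{corollary}\label{main3}
For every sufficiently large even integer $n$, there are $n-1$ decompositions of $K_n$ into Hamilton paths such that every $2$-path of $K_n$ lies in exactly one of these paths.
\end{corollary}

If centres are ignored, the $2$-paths of a Hamilton cycle form a tight Hamilton cycle in a $3$-uniform hypergraph. Approximate decompositions of dense hypergraphs into such cycles were found in \cite{EJ,JKS}, and exact decompositions into perfect matchings in \cite{CGL}. These results do not control the centres, nor do they group the cycles into decompositions of $K_n$.

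Our starting point is the method by which Ferber, Krivelevich and Sudakov \cite{FKS}, following Frieze and Krivelevich \cite{FK}, pack loose Hamilton cycles. They partition the vertices and fix a cyclic sequence of disjoint sets, which we call a \emph{skeleton}. Every way of distributing the other vertices among the gaps gives a single cycle, so Hamiltonicity turns into a perfect matching problem. The edges are then shared among many random skeletons, and a small fraction of them is lost.

We cannot afford any loss, so we fill the gaps of all skeletons at once, using a theorem of Keevash \cite{K2}. The difficulty is that this theorem needs the points of a block to vary freely, whereas the vertices at the ends of a gap are dictated by the skeleton. We get around this with skeleton paths of the form
$$y,\quad y+b,\quad y+d,\quad y-b,\quad y+1,$$
where $d$ names a decomposition, $b$ a cycle in it, and $y$ a gap. Each requirement involving both the skeleton and a gap then becomes a requirement on three free points. For example, the $2$-path $(x,y,y+b)$ is recorded by the points $b,y,x$.

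Two other ideas are borrowed. Extra points that name the classes of a resolution appear in \cite{K2,K3}. A shift that turns short cycles into long ones was used for the Oberwolfach problem by Glock, Joos, Kim, K\"uhn and Osthus \cite{GJKKO} and by Keevash and Staden \cite{KS}.

\section{Tools}

We first state the decomposition theorem and a lemma on integer weightings. We then build the auxiliary structure to which they will be applied.

\subsection{A decomposition theorem}

Fix a finite set $I$, and consider finite sets of \emph{points} partitioned into parts indexed by $I$. The \emph{type} of a path on such a set is the sequence of indices of the parts containing its points, taken up to reversal. For a set $H$ of $2$-paths, let $H_\tau$ consist of those of type $\tau$.

A \emph{pattern} is a set of $2$-paths on a partitioned set, no two of which have the same three points. A \emph{copy} of a pattern in a partitioned set $X$ is its image under an injection that respects the parts. We identify sets of $2$-paths with their indicator vectors. The following is a special case of the main theorem of Keevash \cite[Theorem 3.1]{K2}, which is restated in \cite[Section 4]{K3}.

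\begin{theorem}\label{keevash}
Let $\mathcal T$ be a set of types, and let $\mathcal H$ be a finite family of patterns all of whose $2$-paths have types in $\mathcal T$. Let $a_i$ $(i\in I)$ and $\lambda_H$ $(H\in\mathcal H)$ be positive constants. Then there is $\varepsilon>0$ such that the following holds for all sufficiently large $m$. Let $X$ have parts $X_i$ with $|X_i|=(1\pm\varepsilon)a_im$, and let $G$ be the set of all $2$-paths on $X$ with types in $\mathcal T$. Suppose that
\begin{enumerate}[$(i)$]
\item $|G_\tau|=(1\pm\varepsilon)m^3\sum_{H\in\mathcal H}\lambda_H|H_\tau|$ for every $\tau\in\mathcal T$, and
\item $G$ is an integer linear combination of copies of members of $\mathcal H$.
\end{enumerate}
Then $G$ can be partitioned into copies of members of $\mathcal H$.
\end{theorem}

We spell out the translation, in terminology from \cite{K2} that is not needed later. The general theorem concerns an elementary vector system $\gamma$ for a group $\Sigma\le S_q$, and a large $\Sigma$-adapted $[q]$-complex $\Phi$. Let $\omega>0$ be a sufficiently small constant and let $c>0$ be sufficiently small in terms of $\omega$ and $q$. The theorem says that a vector $G$ in the integer span of the molecules is a sum of molecules, provided that $G$ is $(\gamma,c,\omega)$-regular and each pair $(\Phi,\gamma[G]^A)$ is $(\omega,2^{50q^3})$-extendable.

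Add isolated points so that all patterns live on the same partitioned set $[q]$. Let $\Sigma$ consist of the part-respecting permutations of $[q]$, and let $\Phi$ consist of all part-respecting injections from subsets of $[q]$ to $X$. Represent a $2$-path with point set $S$ and centre $v$ by the vector whose entry at every $\psi\in\Phi$ with image $S$ is the unit vector $e_{\psi^{-1}(v)}\in\Z^q$, and whose other entries are zero. The same rule applied to the patterns defines $\gamma$, and the molecules are the copies of the patterns.

By the definition of a pattern, the nonzero atoms are single $2$-paths. These have disjoint supports, so $\gamma$ is elementary. Every copy lies in $G$, so $\gamma[G]^A$ imposes no restriction. As all parts have linear size, extendability holds with a constant $\omega$. Finally, spread the weight $\lambda_Hm^3$ evenly over the embeddings of $H$, so that each gets weight $\Theta(m^{3-q})$. By symmetry and $(i)$, every member of $G$ gets total weight $1\pm2\varepsilon$. This is the required regularity once $2\varepsilon\le c$.

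\subsection{Integer weightings of graphs}

Let $\Gamma$ be a graph, and let $U$ be a set of vertices each of which is adjacent to all other vertices. Write $[e]$ for the unit vector of an edge $e$. A \emph{square} is a vector
$$[xz]-[x'z]+[x'z']-[xz'],$$
where $x,z,x',z'$ are distinct, $xz\in E(\Gamma)$ and $x',z'\in U$.

\begin{lemma}\label{squares}
Suppose that $|U|\ge3$, and that $J\in\Z^{E(\Gamma)}$ sums to zero over the edges at each vertex. Then $J$ is an integer combination of squares.
\end{lemma}

\begin{proof}
Subtracting a square preserves the hypothesis. Fix distinct $u_1,u_2,u_3\in U$. Using squares with $(x',z')=(u_1,u_2)$, make $J$ vanish on all edges that avoid $u_1$ and $u_2$. For $x\notin\{u_1,u_2,u_3\}$ we now have $J(xu_1)=-J(xu_2)$, and a multiple of the square with $(z,x',z')=(u_1,u_3,u_2)$ clears both edges. What remains is supported on the triangle $u_1u_2u_3$ and has zero sum at each vertex, so it is zero.
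\end{proof}

\subsection{Frames and fillings}

The vertices of $K_n$ will be partitioned into a bounded number of cells, named by letters. Here we design the words that prescribe the order in which a cycle visits the cells. Nothing in this subsection depends on $n$. Set
$$r=1000,\quad s=2r^2+1,\quad g=rs,\quad h=2g-1,\quad t=18s,$$
and note that $t\le h/100$. The \emph{letters} are $0$ and the $t$ elements of $\{1,2\}\times[9]\times\Z_s$. Put $w_0=h-t$ and $w_i=1$ for $i\ne0$, so that $\sum_iw_i=h$. Subwords always consist of consecutive letters.

Fix $2r$ disjoint $r$-subsets of $\Z_s$. Since $h<2rs$, we can choose distinct pairs $(A_p,\beta_p)$, $p\in[h]$, where $A_p$ is one of these subsets and $\beta_p\in\Z_s$. Let $e_p=1$ for $p<h$ and $e_h=2$. For $z\in\Z_s$ and $\alpha\in A_p$, let $(z_1,\dots,z_9)$ consist of three repetitions of
$$(z,\ z+\alpha,\ z-\alpha+\beta_p),$$
and form the word $f=f_1\dots f_9$ with $f_j=(e_p,j,z_j)$. We call these words \emph{frames}, and denote by $\F_p$ the set of $g$ frames obtained for a given $p$.

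A word of length three is \emph{reserved} if it or its reverse occurs in a frame. A word of length two is \emph{$p$-reserved} if it or its reverse occurs in a frame of $\F_p$. A word containing $0$ is neither. We have the following properties.
\begin{enumerate}[(F1)]
\item Counting both directions, a reserved word occurs exactly once among all frames.
\item Counting both directions, a $p$-reserved word occurs exactly once among the frames of $\F_p$.
\item A letter lies in at most $r$ frames of $\F_p$.
\item A word of length two is $p$-reserved for at most $s$ values of $p$.
\end{enumerate}
Indeed, each letter records its position in the frame. The three entries displayed above determine $z,\alpha,\beta_p$, and hence $p$, which gives (F1) and (F4). As $s$ is odd, any two of them together with $\beta_p$ determine $z$ and $\alpha$, which gives (F2). Any one of them together with $\alpha$ and $\beta_p$ determines $z$, which gives (F3).

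For each $p$ fix two frames $f',f''\in\F_p$ with the same $\alpha$ and different $z$. They have no common letter. Let $\K_p$ consist of the singletons $\{f\}$, $f\in\F_p$, and the pair $\{f',f''\}$. Its members are called \emph{classes}. The class with two frames will allow us to adjust the number of cycles exactly. Give the classes $\{f'\}$, $\{f''\}$ and $\{f',f''\}$ the \emph{weight} $\sigma_\kappa=1/2$, and give all others the weight $\sigma_\kappa=1$. Then
\begin{equation}\label{weights}
\sum_{\kappa\ni f}\sigma_\kappa=1\ \text{ for every frame }f,\qquad\text{and}\qquad\sum_{\kappa\in\K_p}\sigma_\kappa=\frac h2 .
\end{equation}
Define the word $F_\kappa$ to be $f$ if $\kappa=\{f\}$, and $f'00f''$ if $\kappa=\{f',f''\}$.

A \emph{filling} for $\kappa\in\K_p$ is a word of length at most $h^3$ which begins and ends with $0$, uses no letter of a frame of $\kappa$, and has no reserved or $p$-reserved subword. Given a random filling $P_\kappa$ and a word $v$, let $N_\kappa(v)$ be $\sigma_\kappa$ times the expected number of occurrences of $v$ in $F_\kappa P_\kappa$, read cyclically and in the forward direction. The next lemma will supply condition $(i)$ of Theorem \ref{keevash}.

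\begin{lemma}\label{fractional}
There are random fillings $P_\kappa$, each taking every filling for $\kappa$ with positive probability, such that for all letters $i,j,l$:
\begin{enumerate}[$(i)$]
\item $N_\kappa(i)=\sigma_\kappa w_i$ for every class $\kappa$, and
\item $\sum_{\kappa\in\K_p}\big(N_\kappa(ij)+N_\kappa(ji)\big)=w_iw_j$ for every $p\in[h]$, and
\item $\sum_{\kappa}\big(N_\kappa(ijl)+N_\kappa(lji)\big)=w_iw_jw_l$, where the sum is over all classes.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{block} is a word of length one, two or three whose first and last letters are nonzero. A block $v$ \emph{suits} $\kappa$ if $0v0$ is a filling for $\kappa$. We will choose numbers $\xi_\kappa(v)\ge0$, where $v$ is either the letter $0$ or a block suiting $\kappa$.

Let $\eta>0$ be a sufficiently small constant. With probability $\eta$, let $P_\kappa$ be a uniformly random filling for $\kappa$. Otherwise, round each $\xi_\kappa(v)/(1-\eta)$ up or down at random to an integer $Z_v$, preserving the expectation. Then write $00$, followed by $Z_v$ copies of $v00$ for every block $v$ suiting $\kappa$, followed by $Z_0$ zeros. Our choices will satisfy $\xi_\kappa(0)\le h$ and $\sum_{v\ne0}\xi_\kappa(v)\le t$. There are at most $2t^3$ blocks, so this word has length at most $3+2h+5(2t+2t^3)\le h^3$, and it is a filling.

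The uniform choice contributes $O(\eta)$ to each count, independently of the numbers $\xi_\kappa(v)$. We start with all these numbers equal to zero and raise them in four steps. Blocks and frames are separated by at least two zeros, so no step changes a count that was fixed earlier.

{\bf Step 1.} Let $ijl$ be a block that is not reserved. By (F3), (F4) and (\ref{weights}), the classes it suits have total weight at least $(h-2s)(h/2-3r)\ge h^2/4$. Give $\xi_\kappa(ijl)$ a common value on these classes so that $\sum_\kappa N_\kappa(ijl)=w_j/2$. This value is at most $2w_j/h^2$.

{\bf Step 2.} Let $p\in[h]$, and let $ij$ be a block that is not $p$-reserved. Counting the blocks $ijl$ and $lij$, we see that at present
$$\sum_{\kappa\in\K_p}N_\kappa(ij)\le\frac h2\cdot2t\cdot\frac2{h^2}+O(\eta)<\frac12 .$$
The classes in $\K_p$ which $ij$ suits have total weight at least $h/2-2r\ge h/4$. Give $\xi_\kappa(ij)$ a common value on them that raises the sum to $1/2$. This value is at most $2/h$.

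{\bf Step 3.} Let $i\ne0$ be a letter outside the frames of $\kappa$. Its expected number of occurrences in $P_\kappa$ is now at most
$$3t^2\cdot\frac2{h^2}+2t\cdot\frac{2w_0}{h^2}+2t\cdot\frac2h+O(\eta)<1 .$$
Choose $\xi_\kappa(i)$ to raise it to $1$. Each letter of a frame of $\kappa$ already occurs exactly once in $F_\kappa P_\kappa$.

{\bf Step 4.} Every block contains a nonzero letter, so $\sum_{v\neq0}\xi_\kappa(v)\le t$. Hence the expected number of zeros in $F_\kappa P_\kappa$ is at most $4+3t+O(\eta)<w_0$. Choose $\xi_\kappa(0)$ to raise it to $w_0$.

Now $(i)$ holds. Let $\Delta(i,j)$ be the difference between the two sides of $(ii)$. It vanishes for $i,j\ne0$: by Step 2 if $ij$ is not $p$-reserved, and by (F2) and (\ref{weights}) if it is. The matrix $\Delta$ is symmetric, and by $(i)$ and (\ref{weights}) its row sums are $2(h/2)w_i-w_ih=0$. Hence $\Delta(i,0)=\Delta(0,i)=0$ for $i\ne0$, and then $\Delta(0,0)=0$. This proves $(ii)$.

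Finally, fix $j$ and let $\Delta'(i,l)$ be the difference between the two sides of $(iii)$. It vanishes for $i,l\ne0$, by Step 1 or by (F1) and (\ref{weights}). It is symmetric, and summing $(ii)$ over $p$ shows that its row sums are zero. As before, $\Delta'=0$.
\end{proof}

\subsection{Skeletons and laps}\label{sec:laps}

Let $n$ be large and odd, and let $m$ be an odd integer with $|m-n/h|\le1$. Put $m_p=m$ for $p<h$ and $m_h=n-2-(h-1)m$. Every $m_p$ is odd and equal to $m+O(1)$.

Partition $V=V(K_n)$ into \emph{cells} $V_i$, one for each letter. A letter $(1,j,z)$ gets a cell of size $m$, a letter $(2,j,z)$ gets a cell of size $m_h$, and $V_0$ takes the remaining vertices. Thus $|V_i|=w_im+O(1)$ for all $i$. Label the vertices of each cell $V_i$, $i\neq0$, bijectively by $\Z_{|V_i|}$. The cells of a frame in $\F_p$ are then labelled by $\Z_{m_p}$.

For each $p\in[h]$ we add the following sets of new points.
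\begin{itemize}
\item A copy $D_p$ of $\Z_{m_p}$.
\item For each $f\in\F_p$ a copy $Y_f$ of $\Z_{m_p}$, except that $f'$ and $f''$ share one copy. We write $Y_\kappa=Y_f$ for $f\in\kappa$.
\item For each $\kappa\in\K_p$ a copy $B_\kappa$ of a subset of $\Z_{m_p}$. For $\{f',f''\}$ take any subset of size $gm_p-(n-1)/2=m/2+O(1)$. For each of $\{f'\}$ and $\{f''\}$ take its complement. For every other class take all of $\Z_{m_p}$.
\end{itemize}
These sets and the cells are the parts of our point set $X$. We identify a point with its label when its part is clear. Note that $|B_\kappa|=\sigma_\kappa m+O(1)$, and that for $f\in\F_p$ every label in $\Z_{m_p}$ occurs exactly once in $\bigcup_{\kappa\ni f}B_\kappa$. Moreover,
\begin{equation}\label{counts}
\sum_{p=1}^h|D_p|=n-2\qquad\text{and}\qquad\sum_{\kappa\in\K_p}|B_\kappa|=\frac{n-1}2 .
\end{equation}

An \emph{index} is a pair $(d,b)$ with $d\in D_p$ and $b\in B_\kappa$ for some $p$ and some $\kappa\in\K_p$. There will be one Hamilton cycle for each index and one decomposition for each $d$. The \emph{skeleton} of $(d,b)$ consists of the paths
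$$S_f(y,d,b)=(y,\ y+b,\ y+d,\ y-b,\ y+1)\in V_{f_3}\times V_{f_4}\times V_{f_5}\times V_{f_6}\times V_{f_7},$$
for $f\in\kappa$ and $y\in\Z_{m_p}$. We call $V_{f_3},\dots,V_{f_7}$, for $f\in\kappa$, the \emph{central cells} of $\kappa$. The skeleton paths partition their union.

Let $P$ be a filling for $\kappa\in\K_p$. Choose $y\in Y_\kappa$, $d\in D_p$ and $b\in B_\kappa$. Delete positions $3,\dots,7$ of each frame of $\kappa$ from the cyclic word $F_\kappa P$. Place distinct vertices at the remaining positions, each from the cell named by its letter. These vertices form $|\kappa|$ paths, called \emph{runs}, each leading from position $8$ of a frame to position $2$ of the next frame. The corresponding \emph{lap} is the following set of $2$-paths on $X$:
\begin{enumerate}[(L1)]
\item all $2$-paths of the runs;
\item $xdx'$, for every edge $xx'$ of a run other than its first and last edges;
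\item $dbx$, for every vertex $x$ of a run;
\item $byx$, $ydx$, $yxx'$ and $xdx'$, for every end $x$ of a run, where $x'$ is its neighbour in the run;
\item $ydb$.
\end{enumerate}
No two of these have the same three points. The points of a lap are subject to no arithmetic relation. Therefore the laps with given $\kappa$ and $P$ are exactly the copies of a fixed pattern $H_{\kappa,P}$.

Let $G$ consist of the following $2$-paths on $X$, where $p\in[h]$, $d\in D_p$ and $\kappa\in\K_p$ are arbitrary:
\begin{enumerate}[(G1)]
\item all $2$-paths on $V$ whose type is not reserved;
\item $xdx'$, for every edge $xx'$ of $K_n$ whose type is not $p$-reserved;
\item $dbx$, for $b\in B_\kappa$ and $x\in V$ outside the central cells of $\kappa$;
\item $byx$, $ydx$, $yxx'$ and $xdx'$, for $f\in\kappa$, $y\in Y_\kappa$, $b\in B_\kappa$, and $(x,x')$ in $V_{f_2}\times V_{f_1}$ or in $V_{f_8}\times V_{f_9}$;
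\item $ydb$, for $y\in Y_\kappa$ and $b\in B_\kappa$.
\end{enumerate}
Thus $G$ is the set of all $2$-paths with types in a fixed set $\mathcal T$. By the definition of a filling, (L1)--(L5) are contained in (G1)--(G5), respectively. A member of (G4) determines its frame $f$. For $xdx'$ this is (F2). The other three contain a point of $Y_f$, and the frames $f'$ and $f''$, which share such a set, have no common letter.

The next lemma converts laps into Hamilton cycles.

\begin{lemma}\label{decode}
Suppose that $\mathcal L$ is a family of laps covering every member of {\rm(G3)}, {\rm(G4)} and {\rm(G5)} exactly once. Then there are Hamilton cycles $C_{d,b}$ of $K_n$, one for each index, with the following properties.
\begin{enumerate}[$(i)$]
\item A $2$-path of $K_n$ of reserved type lies in exactly one of the cycles. Any other $2$-path of $K_n$ lies in as many cycles as laps of $\mathcal L$.
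\item Fix $d\in D_p$. An edge of $p$-reserved type lies in exactly one of the cycles $C_{d,b}$. For any other edge $xx'$, the number of these cycles containing it equals the number of laps of $\mathcal L$ containing $xdx'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an index $(d,b)$, with $b\in B_\kappa$ and $\kappa\in\K_p$. By (G5), for every $y\in Y_\kappa$ exactly one lap of $\mathcal L$ uses $y,d,b$. Call it lap $y$. By (G3), the runs of these laps and the skeleton paths together partition $V$. For each $f\in\kappa$ and each $y$, join the vertex of lap $y$ in $V_{f_2}$ to the vertex labelled $y$ in $V_{f_3}$. Also join the vertex of lap $y$ in $V_{f_8}$ to the vertex labelled $y$ in $V_{f_7}$. This gives a spanning $2$-regular graph $C_{d,b}$.

A run of lap $y$ that ends at $f$ is followed by $S_f(y,d,b)$, and then by the run of lap $y+1$ that starts at $f$. So each passage around the cyclic word increases $y$ by $|\kappa|\in\{1,2\}$. Since $m_p$ is odd, $C_{d,b}$ is a Hamilton cycle.

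Each skeleton path extends in $C_{d,b}$ to a path on nine vertices whose cells spell its frame. The $2$-paths and edges within these nine-vertex paths have reserved and $p$-reserved types, respectively. The remaining $2$-paths and edges of $C_{d,b}$ are exactly those recorded in (L1) and (L2). This proves the second assertions of $(i)$ and $(ii)$.

For the first assertions, by (F1) and (F2) it suffices to consider one frame $f\in\F_p$ and the cycles whose class contains $f$. For these cycles, the labels $(y,d,b)$ range over $\Z_{m_p}^3$ exactly once. As $m_p$ is odd, each of
$$(y,y+b,y+d),\qquad(y+b,y+d,y-b),\qquad(y+d,y-b,y+1)$$
is a bijective function of $(y,d,b)$. This deals with the types $f_3f_4f_5$, $f_4f_5f_6$ and $f_5f_6f_7$. The $2$-paths of types $f_1f_2f_3$, $f_2f_3f_4$, $f_6f_7f_8$ and $f_7f_8f_9$ that meet lap $y$ have the form
$$(x',x,y),\qquad(x,y,y+b),\qquad(y-1-b,y,x),\qquad(y,x,x').$$
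They correspond bijectively to the members $yxx'$ and $byx$ of (G4) at the two ends of $f$. Hence each $2$-path of these types is covered once, and $(i)$ follows.

For fixed $d$, each of the skeleton edges $(y,y+b)$, $(y+b,y+d)$, $(y+d,y-b)$ and $(y-b,y+1)$ is a bijective function of $(y,b)$. The edges of types $f_2f_3$ and $f_7f_8$ correspond to the members $ydx$ of (G4), and those of types $f_1f_2$ and $f_8f_9$ to the members $xdx'$. This proves $(ii)$.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{main2}}

We use the notation of Subsection \ref{sec:laps}. Our aim is to partition $G$ into laps by applying Theorem \ref{keevash} to the patterns $H_{\kappa,P}$. Take the random fillings from Lemma \ref{fractional}, and assign to $H_{\kappa,P}$ the constant
$$\lambda_{\kappa,P}=\sigma_\kappa\Pr[P_\kappa=P]>0 .$$
The patterns and these constants do not depend on $n$. The size of each part of $X$ is a fixed positive multiple of $m$, up to an error $O(1)$. The following two claims verify the remaining hypotheses.

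\begin{claim}\label{claim1}
For every $\tau\in\mathcal T$ we have $|G_\tau|=(1+o(1))m^3\sum_{\kappa,P}\lambda_{\kappa,P}|(H_{\kappa,P})_\tau|$.
\end{claim}

\begin{proof}
Consider a type $ijl$ in (G1). If $i\ne l$, it has $(1+o(1))w_iw_jw_lm^3$ members, and the sum in the claim is $\sum_\kappa(N_\kappa(ijl)+N_\kappa(lji))$. If $i=l$, both expressions are halved. In either case Lemma \ref{fractional}$(iii)$ applies. The types in (G2) follow in the same way from Lemma \ref{fractional}$(ii)$.

The type in (G3) with $b\in B_\kappa$ and $x\in V_i$ has $(1+o(1))\sigma_\kappa w_im^3$ members. The sum is $N_\kappa(i)$, so Lemma \ref{fractional}$(i)$ applies.

A type $byx$ in (G4) or $ydb$ in (G5), with $b\in B_\kappa$, has $(1+o(1))\sigma_\kappa m^3$ members. It occurs once in every lap of class $\kappa$ and in no other lap, so the sum is $\sigma_\kappa$. Each remaining type in (G4) has $(1+o(1))m^3$ members. It occurs once in every lap whose class contains its frame and in no other lap, so the sum is $1$ by (\ref{weights}).
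\end{proof}

\begin{claim}\label{claim2}
$G$ is an integer linear combination of laps.
\end{claim}

\begin{proof}
We first cover (G3)--(G5) exactly, then correct (G2), and finally correct (G1).

{\bf Step 1.} For every index $(d,b)$, with $b\in B_\kappa$ and $\kappa\in\K_p$, we choose one lap for each $y\in Y_\kappa$. At each end of each run, give the end vertex $x$ the label $y+d+b$ and give its neighbour $x'$ the label $y+d$. As $y$ varies, this uses every vertex of $V_{f_1},V_{f_2},V_{f_8},V_{f_9}$ exactly once, for each $f\in\kappa$.

Distribute $V_0$ among these $m_p$ laps as evenly as possible. Do the same with the vertices that lie neither in $V_0$ nor in a cell of a frame of $\kappa$. Each lap receives between $w_0-1$ and $w_0+1$ vertices of $V_0$ and at most $t+1$ others. If $|\kappa|=2$, use two vertices of $V_0$ for the zeros of $F_\kappa$. Order the rest so that every vertex outside $V_0$ lies between two vertices of $V_0$. The resulting word is a filling.

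Let $\mathcal L$ be the family of all laps chosen. It covers (G3) and (G5) exactly once. It also covers (G4) exactly once, because each of
$$(b,y,y+d+b),\quad(y,d,y+d+b),\quad(y,y+d+b,y+d),\quad(y+d+b,d,y+d)$$
is a bijective function of $(y,d,b)$. Thus $J=G-\sum_{L\in\mathcal L}L$ is supported on (G1) and (G2), and it suffices to express $J$ as an integer combination of laps.

Let $C_{d,b}$ be the Hamilton cycles given by Lemma \ref{decode} for $\mathcal L$. Regard $J$ as zero outside $G$. By that lemma, for all distinct $x,v,z\in V$ and all $d\in\bigcup_pD_p$,
$$J(xvz)=1-|\{(d',b):xvz\subseteq C_{d',b}\}|,\qquad J(xdv)=1-|\{b:xv\in C_{d,b}\}| .$$
By (\ref{counts}) there are $(n-1)/2$ cycles for each $d$, and each has degree two at $x$. Hence
\begin{equation}\label{deg}
\sum_{v\in V\setminus\{x\}}J(xdv)=0\qquad\text{for all $d$ and all }x\in V.
\end{equation}
Also, a cycle through the edge $xv$ contains exactly one $2$-path $xvz$, and there are $n-2$ values of $d$. Hence
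\begin{equation}\label{marg}
\sum_{z\in V\setminus\{x,v\}}J(xvz)=\sum_dJ(xdv)\qquad\text{for all distinct }x,v\in V,
\end{equation}
since both sides equal $n-2$ minus the number of cycles through $xv$.

{\bf Step 2.} Fix $d\in D_p$. Apply Lemma \ref{squares} to the graph of edges whose type is not $p$-reserved, with $U=V_0$. By (\ref{deg}), the weighting $xz\mapsto J(xdz)$ is an integer combination of squares.

Consider one square, and write it as $\sum_{i,j\in\{0,1\}}(-1)^{i+j}[x_iz_j]$ with $x_1,z_1\in V_0$. By (F3), there is a class $\kappa\in\K_p$ whose frames avoid the letters of $x_0$ and $z_0$. Take two further vertices $a,a'\in V_0$. For all $i,j$, the cells of $a,x_i,z_j,a'$ spell a filling for $\kappa$. Extend these four sequences to laps $L_{ij}$ which use the point $d$ and agree in all their other points. In the alternating sum of these laps, every $2$-path that does not involve both varying positions cancels. So
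\begin{equation}\label{switch}
\sum_{i,j}(-1)^{i+j}L_{ij}=\sum_{i,j}(-1)^{i+j}\big([x_idz_j]+[ax_iz_j]+[x_iz_ja']\big).
\end{equation}
This vector satisfies (\ref{marg}). Indeed, for the ordered pairs $(x_i,z_j)$ and $(z_j,x_i)$ both sides of (\ref{marg}) equal $(-1)^{i+j}$. For $(a,x_i)$ and $(a',z_j)$ the two terms on the left cancel and the right side is zero. No other pair is involved.

Subtracting integer multiples of the vectors (\ref{switch}), for all $d$, we turn $J$ into a vector $J'$ which is supported on (G1) and still satisfies (\ref{marg}). That is, $\sum_zJ'(xvz)=0$ for all distinct $x,v\in V$.

{\bf Step 3.} Fix $v\in V$. Apply Lemma \ref{squares} to the graph on $V\setminus\{v\}$ formed by the pairs $xz$ for which the type of $xvz$ is not reserved, with $U=V_0\setminus\{v\}$. It shows that $xz\mapsto J'(xvz)$ is an integer combination of squares.

Consider one such square, written as in Step 2. By (F4), there is $p$ for which neither $x_0v$ nor $vz_0$ has $p$-reserved type. By (F3), there is $\kappa\in\K_p$ whose frames avoid the letters of $x_0$, $v$ and $z_0$. Take two further vertices $a,a'\in V_0$. For all $i,j$, the cells of $a,x_i,v,z_j,a'$ spell a filling for $\kappa$. Extend these sequences to laps $L_{ij}$ that agree in all their other points. Only one $2$-path of each lap involves both varying positions, so
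$$\sum_{i,j}(-1)^{i+j}L_{ij}=\sum_{i,j}(-1)^{i+j}[x_ivz_j].$$
Summing over the squares and over $v$, we see that $J'$ is an integer combination of laps. The same therefore holds for $J$ and for $G$.
\end{proof}

By Claims \ref{claim1} and \ref{claim2} and Theorem \ref{keevash}, for large odd $n$ the set $G$ has a partition into laps. Apply Lemma \ref{decode} to this partition. By part $(ii)$, for each $d$ the cycles $C_{d,b}$ form a Hamilton decomposition of $K_n$, and by (\ref{counts}) there are $n-2$ values of $d$. By part $(i)$, every $2$-path of $K_n$ lies in exactly one of the cycles. This proves Theorem \ref{main2}.\hfill$\Box$

\subsection{Proofs of Theorem \ref{main1} and Corollary \ref{main3}}

For large odd $n$, the cycles given by Theorem \ref{main2} form a Dudeney set. For every even $n\ge4$, a Dudeney set exists by \cite{KKN}. This proves Theorem \ref{main1}.

Now let $n$ be large and even. Apply Theorem \ref{main2} to $K_{n+1}$ and delete one vertex. Each of the $n-1$ Hamilton decompositions becomes a decomposition of $K_n$ into Hamilton paths. Every $2$-path avoiding the deleted vertex is still covered exactly once. This proves Corollary \ref{main3}.\hfill$\Box$

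\section{Concluding remarks and open problems}

Theorem \ref{main1} leaves finitely many odd cases of the round table problem open. The threshold that comes from Theorem \ref{keevash} is far too large for them to be checked by computer, so a solution for every $n$ seems to require an explicit construction. Likewise, Theorem \ref{main2} shows that the smallest order in Kotzig's question exists, but does not determine it.

One can also ask for nested systems covering longer paths. For fixed $k$ and large odd $n$, is there a set of Hamilton cycles covering every path with $k$ edges exactly once, which splits into sets covering every path with $k-1$ edges exactly once, and so on down to Hamilton decompositions? Theorem \ref{main2} is the case $k=2$.

Finally, our cycles are very special, since a positive fraction of each of them is prescribed by its skeleton. It would be interesting to estimate the total number of Dudeney sets of $K_n$, in the spirit of the counting results of \cite{FKS}.

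\begin{thebibliography}{99}

\bibitem{CGL} Y. Cheng, S. Glock and A. Lane, On the factorization of Dirac hypergraphs, arXiv:2611.27781.

\bibitem{Du} H. E. Dudeney, \emph{Amusements in Mathematics}, Nelson, London, 1917.

\bibitem{EJ} S. Ehard and F. Joos, Decompositions of quasirandom hypergraphs into hypergraphs of bounded degree, arXiv:2011.05359.

\bibitem{FKS} A. Ferber, M. Krivelevich and B. Sudakov, Counting and packing Hamilton $\ell$-cycles in dense hypergraphs, \emph{J. Comb.} 7 (2016), 135--157.

\bibitem{FK} A. Frieze and M. Krivelevich, Packing Hamilton cycles in random and pseudo-random hypergraphs, \emph{Random Structures Algorithms} 41 (2012), 1--22.

\bibitem{GJKKO} S. Glock, F. Joos, J. Kim, D. K\"uhn and D. Osthus, Resolution of the Oberwolfach problem, \emph{J. Eur. Math. Soc.} 23 (2021), 2511--2547.

\bibitem{HKN} K. Heinrich, M. Kobayashi and G. Nakamura, Dudeney's round table problem, \emph{Discrete Math.} 92 (1991), 107--125.

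\bibitem{HV} K. Heinrich and H. Verrall, A construction of a perfect set of Euler tours of $K_{2k+1}$, \emph{J. Combin. Des.} 5 (1997).

\bibitem{K2} P. Keevash, The existence of designs II, arXiv:1802.05900.

\bibitem{K3} P. Keevash, Coloured and directed designs, in \emph{Building Bridges II}, Bolyai Soc. Math. Stud. 28, Springer, 2019; arXiv:1807.05770.

\bibitem{KS} P. Keevash and K. Staden, The generalised Oberwolfach problem, \emph{J. Combin. Theory Ser. B} 152 (2022), 281--318.

\bibitem{KAN} M. Kobayashi, J. Akiyama and G. Nakamura, On Dudeney's round table problem for $p+2$, \emph{Ars Combin.} 62 (2002).

\bibitem{KKN} M. Kobayashi, Kiyasu-Zen'iti and G. Nakamura, A solution of Dudeney's round table problem for an even number of people, \emph{J. Combin. Theory Ser. A} 63 (1993), 26--42.

\bibitem{KMKN} M. Kobayashi, N. Mutoh, Kiyasu-Zen'iti and G. Nakamura, Double coverings of 2-paths by Hamilton cycles, \emph{J. Combin. Des.} 10 (2002).

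\bibitem{Ko} A. Kotzig, Problem session, in \emph{Proceedings of the Tenth Southeastern Conference on Combinatorics, Graph Theory and Computing}, Congr. Numer. 24 (1979).

\bibitem{NKI} G. Nakamura, Kiyasu-Zen'iti and N. Ikeno, Solution of the round table problem for the case of $p^k+1$ persons, \emph{Comment. Math. Univ. St. Pauli} 29 (1980).

\bibitem{V} H. Verrall, Pairwise compatible Hamilton decompositions of $K_n$, \emph{J. Combin. Theory Ser. A} 79 (1997).

\end{thebibliography}

\end{document}
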